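\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cBD}{\mathcal{B}^{\mathrm{D}}_{n-k,k}}
\newcommand{\ID}{I^{\mathrm{D}}_{n-k,k}}
\DeclareMathOperator{\Res}{Res}

\title{Irreducible components of two-row Springer fibers of type D via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

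\begin{abstract}
Im, Lai and Wilbert described the irreducible components of two-row Springer fibers of type D by explicit relations attached to marked cup diagrams. We give a short, self-contained proof of their theorem. The Springer fiber is realized as a variety of chains of lattices in $\CC((t))^2$, and the isotropy condition becomes the requirement that the last lattice be stable under an involution. No prior classification of the components is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Springer fiber of a nilpotent element $x$ in a classical Lie algebra is the variety of complete flags preserved by $x$, where the flags are required to be isotropic if the Lie algebra is orthogonal or symplectic. These varieties are the basis of Springer's construction of Weyl group representations,~\cite{Spr76}. They usually have many irreducible components, and equations for the components are known only in special cases.

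One such case is that of two Jordan blocks. In type A, the components are indexed by cup diagrams, and each cup or ray contributes one relation on the flag, by work of Fung~\cite{Fun03} and Stroppel--Webster~\cite{SW12}. There is no two-row Springer fiber of type B, and type C reduces to type D by~\cite{Wil18,Li19}. In type D, the components are indexed by marked cup diagrams,~\cite{ES16,Wil18}. Im, Lai and Wilbert~\cite{ILW22} attached to each such diagram $a$ an explicit set of flags $K_a$, and showed that these sets are the components (see Theorem~\ref{thm:main}).

Their proof is an induction with three main cases and several subcases, in which the relations are transported along seven explicit isometries between subquotients. It concludes by counting the components, for which it relies on the classification by signed domino tableaux from~\cite{Spa82,vL89} and on a bijection from~\cite{ES16}. An earlier version of the argument,~\cite{ILW19}, passes through quiver varieties.

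The purpose of this article is to prove the theorem without any of these tools. We lift a flag to a chain of lattices $L_0\subset\dots\subset L_m$ in $\CC((t))^2$. Because the rank is two, the orthogonal complement of a lattice $L$ is a multiple of $\sigma L$, where $\sigma$ is a single involution covering $t\mapsto -t$. The chain is therefore isotropic exactly when $\sigma L_m=L_m$, and the bilinear form plays no further role. Reading a diagram from left to right, we find that each lattice either moves freely in a $\CP^1$ or is determined by its predecessors. Conversely, the diagram of a given chain is found by erasing the steps at which the chain backtracks. These become the unmarked cups, and what remains consists of rays and marked cups.

Several ingredients have earlier sources. The passage from nilpotent operators to lattices goes back to Lusztig~\cite{Lus81}. Our varieties of chains are the varieties $Y_m$ of Cautis--Kamnitzer~\cite{CK08}, and chains can be viewed as walks in a tree, as in the treatment of type A cup diagrams in~\cite{FKK13}. Erasing a small cup is a familiar step in type A. The closest precedent in type D is Wilbert's article~\cite{Wil18}, which embeds the Springer fiber in $Y_m$ and uses induction on the number of unmarked cups to construct a topological model. Involutions of quiver varieties were applied to these Springer fibers and their Slodowy varieties in~\cite{HL14,Li19,ILW19}, and the substitution $t\mapsto -t$ is standard in the theory of twisted loop groups,~\cite{PR08}. What we add is the description of the Springer fiber and of the relations in terms of $\sigma$, and the proof that results from it.

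Section~\ref{sec:result} fixes the conventions and states the theorem. One scalar in the original statement has to be corrected for some partitions, as explained in Remark~\ref{rem:zeta}. Section~\ref{sec:proof} contains the proof, which uses only lattices over $\CC[[t]]$ and basic facts about projective bundles.

\section{The main result}\label{sec:result}

We begin with the Springer fibers, then introduce the diagrams and their relations, and finally state the theorem. The conventions are those of~\cite{ILW22}.

\subsection{Two-row Springer fibers of type D}

Let $n=2m$ and $1\le k\le m$, and assume that $k=m$ or that $k$ is odd. The partitions $(n-k,k)$ of this form are the two-row Jordan types occurring in $\mathfrak{so}_n$. Put
\[
d=m-k .
\]
Let $V$ be the complex vector space with basis $e_1,\dots,e_{n-k},f_1,\dots,f_k$. Define $x$ by $xe_i=e_{i-1}$ and $xf_i=f_{i-1}$ for $i>1$, and $xe_1=xf_1=0$. Let $\beta$ be the symmetric bilinear form given by
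\begin{equation}\label{eq:beta}
\begin{aligned}
&\beta(e_i,f_j)=(-1)^{i-1}\delta_{i+j,m+1} &&\text{if } d=0,\\
&\beta(e_i,e_j)=(-1)^{i-1}\delta_{i+j,n-k+1},\quad
\beta(f_i,f_j)=(-1)^{i-1}\delta_{i+j,k+1} &&\text{if } d>0,
\end{aligned}
\end{equation}
where the remaining pairs of basis vectors are orthogonal. Then $\beta$ is nondegenerate and $x$ is skew-adjoint. The Springer fiber $\cBD$ is the variety of complete flags $F_\bullet$ in $V$ such that $xF_i\subseteq F_{i-1}$ and $F_{n-i}=F_i^\perp$ for all $i$.

\subsection{Marked cup diagrams and irreducible components}

\begin{definition}
A \emph{cup diagram} on the vertices $1,\dots,h$ is a partition of the vertices into pairs (\emph{cups}) and singletons (\emph{rays}) such that no two cups cross and no cup encloses a ray. A cup or ray is \emph{accessible from the right} if no cup encloses it and no ray lies to its right. A \emph{marked cup diagram} is a cup diagram together with a choice of some accessible cups and rays, which are said to be \emph{marked}. Let $\ID$ be the set of marked cup diagrams on $m$ vertices with $\lfloor k/2\rfloor$ cups.
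\end{definition}

The number $r$ of rays of a diagram in $\ID$ satisfies $r\equiv m \pmod 2$. Explicitly,
\[
r=d+1\ \text{ if $k$ is odd},\qquad r=d=0\ \text{ if $k$ is even}.
\]
We set $\zeta=\sqrt{-1}$ if $d$ is even and positive, and $\zeta=1$ otherwise. Thus $\zeta^2=(-1)^{d+1}$ whenever $d>0$.

\begin{definition}\label{def:K}
For $a\in\ID$, let $K_a$ be the set of flags $F_\bullet\in\cBD$ which satisfy the relations below. For a cup $i<j$ we write $\delta=\frac12(j-i+1)$, and for a ray at $i$ we write $c$ for the number of cups to the left of $i$. Negative powers of $x$ denote preimages.
\begin{enumerate}[(i)]
\item For an unmarked cup $i<j$, we require $F_j=x^{-\delta}F_{i-1}$.
\item For a marked cup $i<j$, we require $F_{i-1}+x^{\delta}F_j=F_i$ and $F_j^\perp=x^{-(m-j)}F_j$.
\item For a ray at $i$ other than the rightmost one, we require $F_i=\langle e_1,\dots,e_{i-c},f_1,\dots,f_c\rangle$.
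\item For the rightmost ray, at $i$, we require $F_i=\langle e_1,\dots,e_{i-c-1},f_1,\dots,f_c,v\rangle$, where $v$ is given by
\[
\begin{array}{c|cc}
 & \text{marked ray} & \text{unmarked ray}\\ \hline
d=0 & f_{c+1} & e_{c+1}\\
d>0 & f_{c+1}+\zeta e_{i-c} & f_{c+1}-\zeta e_{i-c}
\end{array}
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Im--Lai--Wilbert~\cite{ILW22}]\label{thm:main}
The assignment $a\mapsto K_a$ is a bijection from $\ID$ onto the set of irreducible components of $\cBD$. Each $K_a$ is an iterated $\CP^1$-bundle of dimension $\lfloor k/2\rfloor$, and in particular is smooth.
\end{theorem}

\begin{remark}\label{rem:zeta}
The arXiv version of~\cite{ILW22} has $1$ in place of $\zeta$. This agrees with Definition~\ref{def:K} unless $d$ is even and positive, and in that case the scalar cannot be omitted. For instance, for the partition $(5,1)$ we have $\beta(f_1\pm e_3,f_1\pm e_3)=2$, so without $\zeta$ both sets $K_a$ would be empty. Alternatively, for such $d$ one can keep the relations exactly as printed there and reverse the sign of $\beta(f_i,f_j)$. The two corrections are equivalent, by rescaling the vectors $f_i$.
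\end{remark}

\begin{ex}
Take the partition $(5,3)$, so that $m=4$, $d=1$ and $\zeta=1$, and consider the diagram
\[
a=\begin{tikzpicture}[baseline={(0,-.45)},scale=.9]
\draw (-.3,0) rectangle (1.8,-.9);
\foreach \i/\p in {1/0,2/.5,3/1,4/1.5} \node at (\p,.2) {\footnotesize$\i$};
\draw[thick] (0,0)--(0,-.9);
\draw[thick] (.5,0)--(.5,-.9);
\draw[thick] (1,0) .. controls +(0,-.5) and +(0,-.5) .. (1.5,0);
\fill (.42,-.58) rectangle (.58,-.42);
\fill (1.17,-.455) rectangle (1.33,-.295);
\end{tikzpicture}\ .
\]
The rays give $F_1=\langle e_1\rangle$ and $F_2=\langle e_1,f_1+e_2\rangle$. The left endpoint of the cup contributes a parameter $[\lambda:\mu]\in\CP^1$, and the right endpoint contributes none:
\[
F_3=F_2+\langle\lambda(f_1-e_2)+\mu(f_2+e_3)\rangle,\qquad
F_4=F_3+\langle\lambda(f_2-e_3)+\mu(f_3+e_4)\rangle .
\]
We will see that every $K_a$ is built up in this way.
\end{ex}

\section{Proof of the main theorem}\label{sec:proof}

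We first rewrite the Springer fiber and the relations in terms of lattices. We then show that each $K_a$ is an iterated $\CP^1$-bundle, and that these varieties cover $\cBD$. All congruences are modulo $2$.

\subsection{Lattices and an involution}

Let $\cO=\CC[[t]]$, and let $W$ be the $\CC((t))$-vector space with basis $e_0,f_0$. Put $e_i=t^{-i}e_0$ and $f_i=t^{-i}f_0$ for $i\in\ZZ$. Let $\omega$ be the alternating $\CC((t))$-bilinear form on $W$ with $\omega(e_0,f_0)=1$.

A \emph{lattice} is the $\cO$-span of a basis of $W$. Its \emph{degree} is defined by $\omega(L,L)=t^{-\deg L}\cO$. For example, $\Lambda=\cO e_0+\cO f_0$ has degree $0$, and $\deg t^{-1}L=\deg L+2$. If $L\subseteq L'$, then $\dim_\CC L'/L=\deg L'-\deg L$. In particular, an inclusion between lattices of equal degree is an equality. We write $L\sim L'$ if $L'=t^sL$ for some $s\in\ZZ$, which is then determined by the degrees.

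Define an additive map $\sigma\colon W\to W$ by the rule $\sigma(g(t)w)=g(-t)\sigma(w)$ and by
\[
\sigma e_0=e_0,\quad \sigma f_0=(-1)^mf_0\quad\text{if } d=0,
\qquad\qquad
\sigma e_d=\zeta^{-1}f_0,\quad \sigma f_0=\zeta e_d\quad\text{if } d>0 .
\]
This is a $\CC$-linear involution. Evaluating on the basis $e_d,f_0$, and using that $m-d$ is odd if $d>0$, we find
\begin{equation}\label{eq:omega}
\omega(\sigma u,\sigma w)(t)=(-1)^m\,\omega(u,w)(-t).
\end{equation}
Hence $\sigma$ preserves the degrees of lattices. We call $L$ \emph{stable} if $\sigma L=L$, a property which depends only on the $\sim$-class of $L$. Finally, put
\[
B(u,w)=\zeta^{-1}\Res_{t=0}\,t^m\omega(u,\sigma w),\qquad L^\perp=\{u\in W\mid B(u,L)=0\}.
\]
The form $B$ is symmetric by~\eqref{eq:omega}.

\begin{lemma}\label{lem:sigma}
Let $L$ be a lattice of degree $s$.
\begin{enumerate}[(a)]
\item We have $L^\perp=t^{s-m}\sigma L$.
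\item If $L$ is stable and $s\equiv m$, then every lattice between $L$ and $t^{-1}L$ is stable.
\item If $L$ is stable and $s\not\equiv m$, then $\sigma$ has the eigenvalues $1$ and $-1$ on $t^{-1}L/L$. Exactly two stable lattices of degree $s+1$ contain $L$, namely the preimages of the two eigenlines.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma L$ is an $\cO$-module, $u\in L^\perp$ if and only if $t^m\omega(u,\sigma L)\subseteq\cO$. Choose a basis $w_1,w_2$ of $\sigma L$ with $\omega(w_1,w_2)=t^{-s}$. The condition says that both coordinates of $u$ lie in $t^{s-m}\cO$, which gives (a).

Now let $L$ be stable, and choose a basis $u,w$ of $t^{-1}L$ with $\omega(u,w)=t^{-s-2}$. By~\eqref{eq:omega}, the matrix expressing $\sigma u,\sigma w$ in this basis has determinant $(-1)^{m-s}$. Its reduction modulo $t$ is the matrix of $\sigma$ on the plane $t^{-1}L/L$. An involution of a plane is $\pm\mathrm{id}$ if its determinant is $1$, and has the eigenvalues $1$ and $-1$ otherwise. The lattices of degree $s+1$ containing $L$ correspond to the lines in this plane, so (b) and (c) follow.
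\end{proof}

By part (a), $\Lambda^\perp=\cO e_{n-k}+\cO f_k$. We may thus identify
\[
V=\Lambda^\perp/\Lambda ,
\]
with $x$ acting as multiplication by $t$. Under this identification $B$ induces $\beta$. Indeed, if $d=0$, then $\sigma e_j=(-1)^je_j$ and $\sigma f_j=(-1)^{m+j}f_j$. If $d>0$, then $\sigma e_j=(-1)^{j-d}\zeta^{-1}f_{j-d}$ and $\sigma f_j=(-1)^j\zeta e_{j+d}$. Since $\omega(e_i,f_j)=t^{-i-j}$, we obtain
\[
\begin{aligned}
&B(e_i,f_j)=(-1)^{m+j}\delta_{i+j,m+1} &&\text{if } d=0,\\
&B(e_i,e_j)=(-1)^{j-1}\delta_{i+j,n-k+1},\quad B(f_i,f_j)=(-1)^{j-1}\delta_{i+j,k+1} &&\text{if } d>0,
\end{aligned}
\]
and the other pairings vanish. This agrees with~\eqref{eq:beta}, because $n-k$ and $k$ are odd when $d>0$.

A \emph{chain of length $h$} is a sequence of lattices $\Lambda=L_0\subset L_1\subset\dots\subset L_h$ with $\deg L_i=i$. It automatically satisfies $tL_i\subseteq L_{i-1}$. The chains of length $h$ form a projective variety $Y_h$, consisting of $t$-invariant partial flags in $t^{-h}\Lambda/\Lambda$. Forgetting $L_h$ exhibits $Y_h$ as the $\CP^1$-bundle of lines in the rank two bundle $t^{-1}L_{h-1}/L_{h-1}$ over $Y_{h-1}$.

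\begin{prop}\label{prop:model}
The formula $F_i=L_i/\Lambda$, for $0\le i\le m$, identifies $\cBD$ with the closed subvariety $\{L_\bullet\in Y_m\mid L_m\text{ is stable}\}$ of $Y_m$.
\end{prop}

\begin{proof}
A point of $\cBD$ is the same as a partial flag $F_0\subset\dots\subset F_m$ with $\dim F_i=i$, $xF_i\subseteq F_{i-1}$ and $F_m^\perp=F_m$, since the conditions on the upper half follow by taking orthogonal complements. These partial flags correspond to the chains with $L_m\subseteq\Lambda^\perp$ and $L_m^\perp=L_m$. The second condition implies the first, as $L_m\supseteq\Lambda$. By Lemma~\ref{lem:sigma}(a), it says that $\sigma L_m=L_m$.
\end{proof}

\subsection{The relations in terms of lattices}

For $0\le q\le d$, put $P_q=\cO e_q+\cO f_0$. Then $P_0=\Lambda$, and
\[
P:=P_d=\Lambda+\sigma\Lambda
\]
is stable of degree $d$. If $k$ is odd, then $d\not\equiv m$, so exactly two stable lattices of degree $r=d+1$ contain $P$. The formulas for $\sigma e_j$ and $\sigma f_j$ show that they are
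\[
P^+=P+\cO f_1,\quad P^-=P+\cO e_1\quad\text{if } d=0,
\qquad\quad
P^\pm=P+\cO(f_1\pm\zeta e_{d+1})\quad\text{if } d>0 .
\]

\begin{definition}
Let $a$ be a marked cup diagram on $h$ vertices with $r$ rays. A chain of length $h$ \emph{fits} $a$ if the following conditions hold.
\begin{enumerate}[(C1)]
\item For an unmarked cup $i<j$, we have $L_j\sim L_{i-1}$.
\item For a marked cup $i<j$, the lattice $L_j$ is stable and $L_j\not\sim L_{i-1}$.
\item If the $q$-th ray from the left is at $i$ and $q<r$, then $L_i\sim P_q$. If the rightmost ray is at $i$, then $L_i\sim P^+$ if it is marked, and $L_i\sim P^-$ if it is not.
\end{enumerate}
\end{definition}

Suppose that the vertices $p+1,\dots,p'$ are joined among themselves by unmarked cups. Applying (C1) to the outermost of these cups, one after another, gives $L_{p'}\sim L_p$. The cups enclosed by a cup, or lying to the left of a ray, are all unmarked. We therefore have
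\begin{align}
L_{j-1}&=t^{1-\delta}L_i &&\text{for every cup } i<j,\label{eq:inside}\\
L_{i-1}&\sim P_{q-1} &&\text{if the $q$-th ray is at } i.\label{eq:beforeray}
\end{align}
Here~\eqref{eq:inside} uses only (C1) for the cups enclosed by $i<j$, and~\eqref{eq:beforeray} uses only the conditions for the cups and rays to the left of $i$.

\begin{lemma}\label{lem:dictionary}
Let $a\in\ID$. A flag in $\cBD$ lies in $K_a$ if and only if its chain fits $a$.
\end{lemma}

\begin{proof}
Let $L$ and $M$ be lattices between $\Lambda$ and $\Lambda^\perp$ with $\deg M=\deg L+2s$, where $s\ge0$. We have $x^{-s}(L/\Lambda)=(t^{-s}L\cap\Lambda^\perp)/\Lambda$. Comparing degrees, we see that
\[
M/\Lambda=x^{-s}(L/\Lambda)\iff M=t^{-s}L .
\]
For $(L,M)=(L_{i-1},L_j)$, this shows that (i) is equivalent to (C1). For $(L,M)=(L_j,L_j^\perp)$, it shows by Lemma~\ref{lem:sigma}(a) that the second equation of (ii) holds if and only if $L_j$ is stable.

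The first equation of (ii) reads $L_{i-1}+t^\delta L_j=L_i$. We may assume (C1), so $t^\delta L_j\subseteq t^{\delta-1}L_{j-1}=L_i$ by~\eqref{eq:inside}. Thus both summands have codimension one in $L_i$. The equation holds if and only if they are different, that is, $L_j\not\sim L_{i-1}$.

Finally, the $q$-th ray is at $i=2c+q$, and the spaces prescribed in (iii) and (iv) are $t^{-c}P_q/\Lambda$ and $t^{-c}P^\pm/\Lambda$. So these relations are equivalent to (C3).
\end{proof}

\subsection{Iterated $\CP^1$-bundles}

Fix $a\in\ID$. For $0\le s\le m$, let $Z_s\subseteq Y_s$ be the set of chains satisfying (C1)--(C3) for those cups and rays of $a$ whose vertices are all at most $s$.

Call $p\in\{0,\dots,m\}$ \emph{outer} if the vertices $p+1,\dots,m$ are joined among themselves by cups. Then $m$ is outer, and so is $i-1$ for every marked cup $i<j$. We claim:
\begin{equation}\label{eq:outer}
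\text{if $p\le s$ is outer and $L_\bullet\in Z_s$, then $L_p$ is stable and $p\equiv m$.}
\end{equation}
The parity is clear. The smallest outer $p$ is the position of the rightmost ray, in which case $L_p\sim P^\pm$, or it is $0$ if there are no rays, in which case $L_p=\Lambda=P$. Any other outer $p$ is the right endpoint of a cup $i<p$ with $i-1$ outer. Then $L_p$ is stable by (C2), or by (C1) and induction. This proves~\eqref{eq:outer}.

\begin{prop}\label{prop:tower}
Each $Z_s$ is a closed irreducible subvariety of $Y_s$. The projection $Z_s\to Z_{s-1}$ is a $\CP^1$-bundle if $s$ is the left endpoint of a cup, and is an isomorphism otherwise. Moreover, $Z_m=K_a$.
\end{prop}

\begin{proof}
The last assertion follows from~\eqref{eq:outer} with $p=m$, Proposition~\ref{prop:model} and Lemma~\ref{lem:dictionary}. We prove the others by induction on $s$, starting from the point $Z_0$. Let $E\to Z_{s-1}$ be the restriction of the $\CP^1$-bundle $Y_s\to Y_{s-1}$. If $s$ is a left endpoint, there is no new condition and $Z_s=E$. In the remaining cases it suffices to show that $Z_s$ is the image of a regular section of $E$. (All lattices involved lie between $t^NP$ and $t^{-N}P$ for a large $N$, and $t$ and $\sigma$ act linearly on the finite-dimensional quotient, so the constructions below are algebraic.)

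\emph{Ray.} If $s$ is the $q$-th ray, then $L_{s-1}=t^{-c}P_{q-1}$ by~\eqref{eq:beforeray}. Condition (C3) prescribes $L_s$ to be $t^{-c}P_q$, or one specified lattice $t^{-c}P^\pm$ if $q=r$. This lattice is constant and contains $L_{s-1}$, so it defines a section.

\emph{Cup.} Let $s$ be the right endpoint of a cup $i<s$. By~\eqref{eq:inside}, the lattice $M=t^{-\delta}L_{i-1}$ of degree $s$ contains $L_{s-1}=t^{1-\delta}L_i$. It therefore defines a section of $E$. If the cup is unmarked, then (C1) says that $L_s=M$, and we are done.

Suppose that the cup is marked. By~\eqref{eq:outer}, $L_{i-1}$ is stable and $i-1\equiv m$. Hence $M$ is stable, and so is $L_i$ by Lemma~\ref{lem:sigma}(b). Thus $L_{s-1}\sim L_i$ is stable of degree $s-1\not\equiv m$. By Lemma~\ref{lem:sigma}(c), the bundle $t^{-1}L_{s-1}/L_{s-1}$ is the sum of two eigenline bundles for $\sigma$. At each point $M/L_{s-1}$ is one of the two eigenlines, and it is the same one everywhere because $Z_{s-1}$ is connected. Condition (C2) says that $L_s/L_{s-1}$ is the other one. This is the required section.
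\end{proof}

\subsection{Every chain fits a diagram}

\begin{prop}\label{prop:cover}
Let $h\equiv m$, and let $L_\bullet$ be a chain of length $h$ with $L_h$ stable. Then $L_\bullet$ fits some marked cup diagram on $h$ vertices with $r$ rays.
\end{prop}

\begin{proof}
We use induction on $h$. Say that the chain \emph{backtracks} at $i$, where $0<i<h$, if $L_{i+1}\sim L_{i-1}$.

Suppose first that it backtracks at some $i$. Then $tL_{i+1}=L_{i-1}$, so
\[
L_0\subset\dots\subset L_{i-1}\subset tL_{i+2}\subset\dots\subset tL_h
\]
is a chain of length $h-2$ whose last term $tL_h$ is stable. By induction it fits a diagram $a'$. Insert two new vertices after the first $i-1$ vertices of $a'$, and join them by an unmarked cup. This does not affect accessibility from the right, so the result is a marked cup diagram $a$. Condition (C1) holds for the new cup. The conditions for the old cups and rays involve the same lattices as before up to $\sim$, so they still hold. Hence $L_\bullet$ fits $a$.

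Now suppose that the chain does not backtrack. We claim that the $\cO$-module $L_h/\Lambda$ is cyclic. If not, let $i\ge1$ be minimal such that $L_{i+1}/\Lambda$ is not cyclic. The kernel of $t$ on this module has dimension at least two. So the image of $t$ is a submodule of dimension at most $i-1$ in the cyclic module $L_i/\Lambda$, and it therefore lies in $L_{i-1}/\Lambda$. Thus $tL_{i+1}\subseteq L_{i-1}$, and equality holds by degree. This is a backtrack, a contradiction.

A cyclic module has only one submodule of each dimension, so $L_0,\dots,L_h$ are the only lattices between $\Lambda$ and $L_h$. Since $L_h$ is stable, it contains $P=\Lambda+\sigma\Lambda$. Hence $h\ge d$, and $L_q=P_q$ for $q\le d$. For $d\le s\le h$, the lattice $\sigma L_s$ has degree $s$ and lies between $P$ and $L_h$, so it equals $L_s$. If $k$ is odd, then $h\not\equiv d$, so $h\ge r$, and the stable lattice $L_r$ is $P^+$ or $P^-$.

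Let $a$ have rays at $1,\dots,r$ and marked cups $\{r+1,r+2\},\dots,\{h-1,h\}$. If $r>0$, mark the last ray exactly when $L_r=P^+$. We have just verified (C3). Condition (C2) holds because $L_s$ is stable for $s\ge r$ and the chain does not backtrack.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tower}, each $K_a$ is a closed irreducible subvariety of $\cBD$ and an iterated $\CP^1$-bundle of dimension $\lfloor k/2\rfloor$. By Proposition~\ref{prop:cover} with $h=m$, the $K_a$ cover $\cBD$. They are finite in number and have equal dimension, so they are exactly the irreducible components.

It remains to recover $a$ from $K_a$. The image of $K_a$ in $Y_s$ is $Z_s$, and $\dim Z_s>\dim Z_{s-1}$ precisely when $s$ is the left endpoint of a cup. So $K_a$ determines the left endpoints. These determine the underlying cup diagram: reading from left to right, every other vertex closes the most recently opened cup that is still open, or is a ray if there is none. Any point of $K_a$ then determines the markers, because (C1) and (C2) exclude each other and $P^+\not\sim P^-$.
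\end{proof}

\begin{remark}
The reduction of type C to type D from~\cite{Wil18,Li19} can be read off from the same model. The form $B(t^{-1}u,w)$ is alternating, and the complement of a lattice $L$ with respect to it is $tL^\perp$. It makes $t\Lambda^\perp/\Lambda$ into a symplectic space on which $t$ is skew-adjoint of Jordan type $(n-k-1,k-1)$. As in Proposition~\ref{prop:model}, the corresponding Springer fiber is
\[
X=\{L_\bullet\in Y_{m-1}\mid L_{m-1}\text{ is stable}\}.
\]
If $L_m$ is stable, then so is $L_{m-1}$, by Lemma~\ref{lem:sigma}(b) applied to $tL_m$. By Lemma~\ref{lem:sigma}(c), $\cBD$ is therefore the disjoint union of two copies of $X$, one for each eigenvalue of $\sigma$ on $L_m/L_{m-1}$. The irreducible components of $X$ are obtained from the $K_a$ in either copy by forgetting $L_m$.
\end{remark}

\begin{thebibliography}{ILW22}

\bibitem[CK08]{CK08}
S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves. I. The $\mathfrak{sl}(2)$-case}, Duke Math. J. \textbf{142} (2008), 511--588.

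\bibitem[ES16]{ES16}
M.~Ehrig and C.~Stroppel, \emph{2-row Springer fibres and Khovanov diagram algebras for type D}, Canad. J. Math. \textbf{68} (2016), 1285--1333.

\bibitem[FKK13]{FKK13}
B.~Fontaine, J.~Kamnitzer, and G.~Kuperberg, \emph{Buildings, spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013), 1871--1912.

\bibitem[Fun03]{Fun03}
F.~Y.~C. Fung, \emph{On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. \textbf{178} (2003), 244--276.

\bibitem[HL14]{HL14}
A.~Henderson and A.~Licata, \emph{Diagram automorphisms of quiver varieties}, Adv. Math. \textbf{267} (2014), 225--276.

\bibitem[ILW19]{ILW19}
M.~S. Im, C.-J. Lai, and A.~Wilbert, \emph{Irreducible components of two-row Springer fibers and Nakajima quiver varieties}, arXiv:1910.03010.

\bibitem[ILW22]{ILW22}
M.~S. Im, C.-J. Lai, and A.~Wilbert, \emph{Irreducible components of two-row Springer fibers for all classical types}, Proc. Amer. Math. Soc. \textbf{150} (2022), 2415--2432; arXiv:2011.13138.

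\bibitem[Li19]{Li19}
Y.~Li, \emph{Quiver varieties and symmetric pairs}, Represent. Theory \textbf{23} (2019), 1--56.

\bibitem[Lus81]{Lus81}
G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. \textbf{42} (1981), 169--178.

\bibitem[PR08]{PR08}
G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, Adv. Math. \textbf{219} (2008), 118--198.

\bibitem[Spa82]{Spa82}
N.~Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math., vol.~946, Springer, 1982.

\bibitem[Spr76]{Spr76}
T.~A. Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. \textbf{36} (1976), 173--207.

\bibitem[SW12]{SW12}
C.~Stroppel and B.~Webster, \emph{2-block Springer fibers: convolution algebras and coherent sheaves}, Comment. Math. Helv. \textbf{87} (2012), 477--520.

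\bibitem[vL89]{vL89}
M.~A.~A. van Leeuwen, \emph{A Robinson--Schensted algorithm in the geometry of flags for classical groups}, Ph.D. thesis, Rijksuniversiteit Utrecht, 1989.

\bibitem[Wil18]{Wil18}
A.~Wilbert, \emph{Topology of two-row Springer fibers for the even orthogonal and symplectic group}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2707--2737.

\end{thebibliography}

\end{document}
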